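\documentclass[10pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{\textsc{\Large majorization preservers via partial fractions}}\\[2ex]
\textbf{\emph{\large Pr\'eservateurs de majorisation et \'el\'ements simples}}\\[3ex]

\parbox[c]{11cm}{\footnotesize
{\sc R\'esum\'e.} Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de
Borcea et Br\"and\'en d\'ecrivant les op\'erateurs lin\'eaires qui pr\'eservent
la majorisation des z\'eros. Une d\'ecomposition en \'el\'ements simples y
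remplace la th\'eorie des polyn\^omes hyperboliques \`a plusieurs variables.\\[4ex]
{\sc Abstract.} We give an elementary proof of the theorem of Borcea and
Br\"and\'en describing the linear operators that preserve majorization of
zeros. A partial fraction expansion takes the place of the theory of
hyperbolic polynomials in several variables.}\\[6ex]
\end{center}

\section{Introduction and main result}

Call a nonzero real polynomial \emph{hyperbolic} if all its zeros are real, and
write $\HH_n$ for the set of such polynomials of degree $n$. For
$x,y\in\RR^n$, the \emph{majorization} relation $x\prec y$ means that, for every
$k$, the sum of the $k$ largest entries of $x$ is at most the corresponding sum
for $y$, with equality for $k=n$. For polynomials, $p\prec q$ means that $p$ and
$q$ are hyperbolic, have the same degree and leading coefficient, and that their
vectors of zeros, listed with multiplicities, are in this relation. It implies
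$\deg(p-q)\le\deg p-2$, where $\deg 0=-\infty$.

Denote by $\RR_n[z]$ the real polynomials of degree at most $n$, and let
$T:\RR_n[z]\to\RR[z]$ be linear. We say that $T$ \emph{preserves majorization}
if $p\prec q$ in $\HH_n$ implies $T(p)\prec T(q)$. The case $p=q$ shows that
$T(p)$ is then hyperbolic for all $p\in\HH_n$. The operator is
\emph{degenerate} if its range has dimension at most two. Extending $T$ to
complex coefficients, we define its \emph{symbol} as
$$
F_T(z,w)=T\big((z+w)^n\big)=\sum_{k=0}^n\binom nk T(z^k)w^{n-k}.
$$
The symbol is \emph{stable} if it has no zeros in $U\times U$, where $U$ is the
open upper half-plane. Finally, the zeros of two hyperbolic polynomials
\emph{interlace} if they can be merged into a weakly increasing list whose
entries come alternately from the two polynomials.

\begin{theorem}[Borcea--Br\"and\'en \cite{BB2}]\label{main}
Let $n\ge1$. A linear operator $T:\RR_n[z]\to\RR[z]$ preserves majorization
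exactly when one of the following holds.
\begin{enumerate}
\item $T$ is nondegenerate and maps $\HH_n$ into $\HH_m$ for some $m$.
\item $T(\sum_{k=0}^na_kz^k)=a_nP+a_{n-1}Q$, where $P$ is hyperbolic, and $Q$
is either zero or a hyperbolic polynomial, not a constant multiple of $P$,
whose zeros interlace those of $P$.
\end{enumerate}
Furthermore, (1) holds if and only if $T$ is nondegenerate, one of $F_T(z,w)$
and $F_T(z,-w)$ is stable, and $\deg T(z^k)<\deg T(z^n)$ for all $k<n$.
\end{theorem}

Special cases go back to \cite{Bo,BS,Per}. The proof in \cite{BB2} combines the
solution of the Lax conjecture \cite{HV,LPR} with an eigenvalue inequality of
Fan. It controls degrees through the classification of hyperbolicity preservers
\cite{BB1} and the structure of supports of stable polynomials. Leake and Ryder
\cite[\S1.1]{LR} gave a short argument for the finite free additive
convolution, and noted that it extends to degree-preserving operators. It
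starts from the majorization inequality of Bauschke, G\"uler, Lewis and Sendov
\cite{BGLS} for hyperbolic polynomials in several variables, which in turn
rests on G\aa rding's theory.

The proof below needs none of these results. Its main step is the following.
When two zeros of $p$ move apart about a fixed midpoint, the polynomials $T(p)$
are all interlaced by one polynomial $g$. The weights in the partial fraction
expansion of $T(p)/g$ are nonnegative, and are affine functions of the squared
distance between the two zeros, so they cannot decrease. Raising one weight
pushes the zeros away from its pole without changing their sum, and this gives
majorization.

The reduction to two moving zeros is due to Hardy, Littlewood and P\'olya
\cite{HLP}, and is also used in \cite{Bo,BB2,BS}. Borcea \cite{Bo} deduced
majorization from the directions in which the zeros move, for the operators
$1-\lambda\,d/dz$. Gribinski \cite{Gr} gave criteria for majorization between
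polynomials $p,q$ with a common interlacer, in terms of partial sums of the
residues of $p/q$; here we divide by the interlacer instead. The perturbation
argument in Lemma~\ref{degrees} and the treatment of the symbol adapt ideas
from \cite{BB1}.

\section{Proof of Theorem \ref{main}}

We quote three classical theorems, all found in \cite{RS}. Those of Obreshkoff
and Grace--Walsh--Szeg\H{o} are stated where they are used: the first to put
(2) in terms of interlacing, the second for one implication about the symbol.
The third is Hurwitz' theorem: a limit of polynomials of bounded degree without
zeros in $U$ is either zero or without zeros in $U$. Since
$(1+\eps z)^{n-\deg p}p\to p$ as $\eps\to0$, it has the following consequence.
\begin{itemize}
\item[(H)] If $T(\HH_n)$ consists of hyperbolic polynomials, then $T(p)$ is
hyperbolic or zero for every hyperbolic $p\in\RR_n[z]$.
\end{itemize}
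Observe also that $\HH_d$ spans $\RR_d[z]$, as it contains $(z+s)^d$ for all
real $s$.

We begin with the operators that vanish on $\RR_{n-2}[z]$ (no restriction if
$n=1$), so that $T(\sum a_kz^k)=a_nP+a_{n-1}Q$. Here $p\prec q$ implies
$T(p)=T(q)$. Hence $T$ preserves majorization if and only if $P+\lambda Q$ is
hyperbolic, and in particular nonzero, for all $\lambda\in\RR$. If $Q=0$, this
is condition (2). If $Q\ne0$, both this property and (2) force $P$ and $Q$ to
be linearly independent. Their equivalence is then Obreshkoff's theorem: for
linearly independent $P,Q\in\RR[z]$, all the polynomials $P+\lambda Q$,
$\lambda\in\RR$, are hyperbolic if and only if $P$ and $Q$ are hyperbolic with
interlacing zeros.

Next we show that (1) is sufficient. The first lemma is standard.

\begin{lemma}\label{pencil}
Let $f,g\in\RR[z]$ satisfy $\deg f>\deg g\ge0$, and let $f+\lambda g$ be
hyperbolic for all $\lambda\in\RR$. Then $g$ is hyperbolic of degree
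$\deg f-1$, and $f/g=\beta R_\mu$ with
\begin{equation}\label{pf}
R_\mu(z)=z-\alpha-\sum_{j=1}^{l}\frac{\mu_j}{z-y_j},
\qquad \alpha\in\RR,\quad \mu_1,\dots,\mu_l\ge0. \tag{PF}
\end{equation}
Here $\beta$ is the ratio of the leading coefficients of $f$ and $g$, and
$y_1<\dots<y_l$ are the distinct zeros of $g$. Moreover, $\im R_\mu>0$ on $U$.
\end{lemma}

\begin{proof}
By Hurwitz' theorem, $g=\lim_{\lambda\to\infty}(g+f/\lambda)$ is hyperbolic.
The function $R=f/(\beta g)$ takes no real value on $U$, so $\im R$ has
constant sign there. Let $0<\theta<\pi$. With $k=\deg f-\deg g$ we have
$\rho^{-k}\im R(\rho e^{\ii\theta})\to\sin k\theta$ as $\rho\to\infty$. Since
$\sin k\theta$ changes sign on $(0,\pi)$ when $k\ge2$, we get $k=1$ and
$\im R>0$. Likewise, if $y$ is a pole of $R$ with leading term $C(z-y)^{-k}$,
then $\rho^{k}\im R(y+\rho e^{\ii\theta})\to-C\sin k\theta$ as $\rho\to0^+$, so
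$k=1$ and $C<0$. This gives \eqref{pf}.
\end{proof}

\begin{lemma}\label{degrees}
Let $T$ satisfy (1). Then $n\ge2$, and the degree of $T(p)$ is $m$ if
$\deg p=n$, is $m-1$ if $\deg p=n-1$, and is at most $m-2$ otherwise.
\end{lemma}

\begin{proof}
Nondegeneracy gives $n\ge2$. For $d\ge1$, let $\cS_d$ be the set of monic
polynomials in $\HH_d$ with simple zeros. We claim that a linear functional
$\ell:\RR_d[z]\to\RR$ without zeros on $\cS_d$ is a nonzero multiple of the
coefficient of $z^d$. As $\cS_d$ is connected, we may assume $\ell>0$ on
$\cS_d$. By continuity, $\ell(zr)+s\,\ell(r)\ge0$ for all monic
$r\in\HH_{d-1}$ and all $s\in\RR$. Hence $\ell(r)=0$, and the claim follows
because these $r$ span $\RR_{d-1}[z]$.

Every $T(p)$ has degree at most $m$, since $\HH_n$ spans $\RR_n[z]$. The claim,
applied with $d=n$ to the coefficient of $z^m$ in $T(p)$, shows that
$\deg T(p)=m$ exactly when $\deg p=n$.

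Now let $q\in\cS_{n-1}$, and suppose that $T(q)=0$. For any $p\in\RR_n[z]$ and
small $\eps>0$, the polynomial $q+\eps p$ has at least $n-1$ sign changes and
degree at most $n$, so it is hyperbolic. By (H), $T(p)=\eps^{-1}T(q+\eps p)$ is
hyperbolic or zero. Evaluation at $\ii$ is therefore an injective real-linear
map from the range of $T$ to $\CC$, which contradicts nondegeneracy. Thus
$T(q)\neq0$. Since $T(zq)+\lambda T(q)\in\HH_m$ for all real $\lambda$,
Lemma~\ref{pencil} gives $\deg T(q)=m-1$. To finish, apply the claim with
$d=n-1$ to the coefficient of $z^{m-1}$ in $T(p)$.
\end{proof}

The next two lemmas form the core of the proof.

\begin{lemma}\label{weights}
Fix $\alpha\in\RR$ and a hyperbolic polynomial $g$, let $y_1<\dots<y_l$ be its
distinct zeros, and define $R_\mu$ by \eqref{pf}. If $0\le\mu_j\le\nu_j$ for
all $j$, then $gR_\mu\prec gR_\nu$.
\end{lemma}

\begin{proof}
The polynomial $gR_\mu$ has degree $\deg g+1$. Its two highest coefficients,
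and hence the sum of its zeros, do not depend on $\mu$. By continuity of the
zeros we may assume that all $\mu_j>0$, and by transitivity that $\mu$ and
$\nu$ differ only in the $k$th entry.

On each of the $l+1$ components of $\RR\setminus\{y_1,\dots,y_l\}$, the
function $R_\mu$ increases strictly from $-\infty$ to $+\infty$. So $gR_\mu$
has one zero in each component, and its other zeros are the $y_j$, with
multiplicities one less than in $g$. The same holds for $\nu$. The difference
$$
R_\nu(z)-R_\mu(z)=\frac{\nu_k-\mu_k}{y_k-z}
$$
is nonnegative for $z<y_k$ and nonpositive for $z>y_k$. On passing from $\mu$
to $\nu$, the zeros in the components to the left of $y_k$ therefore move left,
those in the components to the right move right, and the others stay fixed.
Listed in increasing order of the zeros, the displacements are first
nonpositive and then nonnegative, and they add up to zero. Every final segment
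of this list thus has a nonnegative sum, which is the assertion.
\end{proof}

\begin{lemma}\label{two}
Let $T$ satisfy (1), let $r\in\HH_{n-2}$ and $s\in\RR$, and put
$f_u=T\big(((z+s)^2-u)r\big)$. Then $f_u\prec f_v$ for $0\le u\le v$.
\end{lemma}

\begin{proof}
Put $g=T((z+s)r)$, which has degree $m-1$ by Lemma~\ref{degrees}. For $u\ge0$
and $\lambda\in\RR$,
$$
f_u+\lambda g=T\Big(\big((z+s)^2+\lambda(z+s)-u\big)r\Big)\in\HH_m,
$$
because the quadratic factor has discriminant $\lambda^2+4u\ge0$. By
Lemma~\ref{pencil},
$$
\frac{f_0-u\,T(r)}{g}=\frac{f_u}{g}
=\beta\bigg(z-\alpha-\sum_{j=1}^l\frac{\mu_j(u)}{z-y_j}\bigg),
\qquad \mu_j(u)\ge0 .
$$
Lemma~\ref{degrees} gives $\deg T(r)<\deg g$, so $\alpha$ and $\beta$ do not
depend on $u$. Taking residues at $y_j$ shows that $\mu_j(u)$ is an affine
function of $u$. Being nonnegative on all of $[0,\infty)$, it is nondecreasing.
Now apply Lemma~\ref{weights} to $\beta g$.
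\end{proof}

For $r,s,u,v$ as in Lemma~\ref{two}, call $((z+s)^2-u)r$ a \emph{pinch} of
$((z+s)^2-v)r$. The two zeros that move need not be consecutive. We include the
usual proof of the following lemma from \cite{HLP}.

\begin{lemma}\label{pinch}
Whenever $p\prec q$ in $\HH_n$, a finite sequence of pinches leads from $q$ to
$p$.
\end{lemma}

\begin{proof}
Let $x$ and $y$ be the weakly increasing vectors of zeros of $p$ and $q$. The
relation $x\prec y$ says that the sums $D_k=\sum_{i\le k}(x_i-y_i)$ are
nonnegative and that $D_n=0$. If $x\ne y$, let $b$ be the first index with
$x_b<y_b$, and let $a$ be the last index before $b$ with $x_a>y_a$; it exists
because $D_b\ge0$. Raise $y_a$ and lower $y_b$ by $\min(x_a-y_a,\,y_b-x_b)$.
Since $x_a\le x_b$, and $x_k=y_k$ for $a<k<b$, this is a pinch that keeps $y$
weakly increasing. The new sums $D_k$ have nonnegative terms for $k<b$ and are
unchanged for $k\ge b$. So $x\prec y$ still holds, and the vectors now agree in
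more positions. Repeat until $x=y$.
\end{proof}

Lemmas~\ref{two} and \ref{pinch}, with transitivity, show that an operator
satisfying (1) preserves majorization.

For the converse, let $T$ preserve majorization. We may assume that $T$ does
not vanish on $\RR_{n-2}[z]$, and must prove (1). Let $m$ be the largest degree
in the range of $T$. For $r\in\HH_{n-2}$ we have $z^2r\prec(z^2-1)r$, for
instance by Lemma~\ref{weights} with $g=zr$. The images of these two
polynomials differ by $T(r)$, so $\deg T(r)\le m-2$. By linearity this bound
holds on all of $\RR_{n-2}[z]$.

Fix $r\in\HH_{n-2}$ with $T(r)\ne0$. If $T(zr)$ had degree $m$, then every
$T(zr)+\lambda T(r)$ would be hyperbolic by (H), and Lemma~\ref{pencil} would
give $\deg T(r)=m-1$, a contradiction. Hence $\deg T(p)<m$ whenever $\deg p<n$.
By the choice of $m$, it follows that $\deg T(p)=m$ whenever $\deg p=n$, so
$T(\HH_n)\subseteq\HH_m$. Now choose $s\in\RR$ such that $q=(z+s)r$ has
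$T(q)\neq0$. Lemma~\ref{pencil}, applied to $T(zq)$ and $T(q)$, gives
$\deg T(q)=m-1$. The nonzero polynomials $T(zq)$, $T(q)$ and $T(r)$ have
distinct degrees, so $T$ is nondegenerate and (1) holds.

It remains to prove the statement about the symbol. Assume (1). The degree
condition is part of Lemma~\ref{degrees}. Let $\sigma=\pm1$ be the sign of the
ratio of the leading coefficients of $T(z^n)$ and $T(z^{n-1})$. Given $w\in U$,
write $(z+\sigma w)^n=A+\ii B$ with $A,B\in\RR[z]$. Then $A$ is monic of degree
$n$, and $B$ has degree $n-1$ and leading coefficient $n\sigma\im w$. For real
$\lambda$, every zero of
$$
2(A+\lambda B)=(1-\ii\lambda)(z+\sigma w)^n+(1+\ii\lambda)(z+\sigma\bar w)^n
$$
satisfies $|z+\sigma w|=|z+\sigma\bar w|$, and is therefore real. Thus
Lemma~\ref{pencil} applies to $f=T(A)$ and $g=T(B)$, and $\beta>0$ by
Lemma~\ref{degrees} and the choice of $\sigma$. For $\zeta\in U$ we obtain
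$$
F_T(\zeta,\sigma w)=g(\zeta)\big(\beta R_\mu(\zeta)+\ii\big)\neq0,
$$
so $F_T(z,\sigma w)$ is stable.

Conversely, let $T$ be nondegenerate, let $F_T(z,\sigma w)$ be stable for some
$\sigma=\pm1$, and let $m=\deg T(z^n)$ exceed $\deg T(z^k)$ for all $k<n$. The
Grace--Walsh--Szeg\H{o} theorem says that if $\Phi\in\CC[w_1,\dots,w_n]$ is
symmetric and of degree at most one in each variable, then each value of $\Phi$
on $U^n$ equals $\Phi(w,\dots,w)$ for some $w\in U$. For fixed $\zeta\in U$,
apply it to
$$
\Phi(w_1,\dots,w_n)=T\Big(\prod_{j=1}^n(z+\sigma w_j)\Big)(\zeta).
$$
Since $\Phi(w,\dots,w)=F_T(\zeta,\sigma w)\ne0$ for $w\in U$, we conclude that
$T(\prod_j(z+\sigma w_j))$ has no zeros in $U$ when all $w_j\in U$. Every monic
$p\in\HH_n$ is a limit of such products, and $T(p)$ is a real polynomial of
degree $m$. By Hurwitz' theorem $T(p)\in\HH_m$, which proves (1). \qed

\end{document}
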